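\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\dist}{\operatorname{dist}}

\title{The enumeration of principal pattern classes:\\ hardness, crossings and Wilf classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of permutations avoiding a pattern $\pi$ is expressed through a sum over the bridgeless subgraphs of a graph attached to $\pi$. This lets us design patterns with chosen enumerative behaviour, and three theorems follow. Computing $|\Av_n(\pi)|$ from a single pattern $\pi$ and a length $n$ is \#P-hard. The counting sequences of principal classes can overtake one another according to any finite schedule. For each fixed $r$, the bases made of $r$ patterns of length $k$ fall into $(k!)^re^{-o(k)}$ Wilf classes, so the class of all permutations has no exponential Wilf collapse.
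\end{abstract}

\section{Introduction}

A permutation \emph{contains} a pattern $\pi$ if it has a subsequence in the same relative order as $\pi$, and \emph{avoids} $\pi$ otherwise. The permutations avoiding every member of an antichain $B$ form the \emph{pattern class} $\Av(B)$ with \emph{basis} $B$, and those of length $n$ form $\Av_n(B)$. A class is \emph{principal} if its basis has one element. Two bases lie in the same \emph{Wilf class} if they give the same counting sequence. Much of the subject is an attempt to get from a basis to that sequence.

For short bases this has been done systematically. The pairs of patterns of length four fall into 38 Wilf classes, and Albert, Atkinson and Brignall \cite{aab} enumerated three of these using monotone grid classes and regular languages. Such a programme rests on two hopes: that coincidences will reduce the number of cases, and that general methods will dispose of the rest. This paper examines both when the basis elements are few but long.

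Some families of principal classes can be counted in polynomial time \cite{gessel,ulfarsson}. In the other direction, Garrabrant and Pak \cite{gp} found a finitely based class that is hard to count, by using a very large basis to simulate a computation. Bose, Buss and Lubiw \cite{bbl} showed that counting the occurrences of a pattern in a given permutation is \#P-complete. Neither result applies to $|\Av_n(\pi)|$, where there is no second basis element to restrict the permutations and no given permutation to carry an instance.

As for coincidences, the patterns of lengths $1,\dots,7$ form $1,1,1,3,16,91,595$ Wilf classes \cite{sw}. Infinite families of equivalences are known \cite{bwx,sw}, and \cite{vatter} discusses the open problems. Albert, Jel\'inek and Opler \cite{ajo} say that a class has an \emph{exponential Wilf collapse} if the average Wilf class within it is exponentially large, and show that this is common. It is harder to prove that patterns are inequivalent. Every pattern of length $k$ lies in $k^2+1$ permutations of length $k+1$ \cite{pratt}, and the formula of Ray and West \cite{rw} for length $k+2$ takes at most $k$ values. We know of no published superpolynomial lower bound on the number of Wilf classes. Stankova and West \cite{sw} also found that two counting sequences can cross.

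We need a little terminology. The \emph{inflation} $\sigma[\alpha_1,\dots,\alpha_m]$ replaces the points of $\sigma$ by intervals patterned on the $\alpha_i$, and $\alpha\oplus\beta=12[\alpha,\beta]$. A permutation is \emph{simple} if it has no non-trivial interval. A \emph{wedge} is a member of $\Av(213,312)$ or of one of its symmetries.

Section~\ref{tools} develops the machinery. The next three sections prove the following results, in order of the complexity of the patterns involved.

\begin{description}
\item[Crossings.] Any finite list of rankings of $q$ objects is realized, at consecutive lengths, by the counting sequences of $q$ principal classes (Theorem~\ref{cross}). The patterns encode disjoint cycles.
\item[Hardness.] Computing $|\Av_n(\pi)|$ is \#P-hard, even when $n<2|\pi|$ (Theorem~\ref{hard}). The patterns encode a graph, and we extract its number of strongly connected orientations.
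\item[Wilf classes.] For fixed $r$ and large $k$, the bases made of $r$ patterns of length $k$ fall into at least $(k!)^r\exp(-k^{0.99})$ Wilf classes (Theorem~\ref{wilf}). Each pattern is a typical permutation together with a small network that copies its structure into the counting sequence.
\end{description}

The pattern is part of the input in Theorem~\ref{hard}, and we do not settle whether some fixed pattern is hard. Nor do we settle whether the number of Wilf classes of single patterns is asymptotic to $k!/8$.

\section{Strand graphs and insulators}\label{tools}

The graph $G_\pi$ joins points of $\pi$ that are consecutive in position or in value. It is familiar from pattern matching \cite{ar}. We use it to organize an inclusion--exclusion over overlapping occurrences, in the spirit of the cluster method \cite{gj}. The outcome is a polymer expansion as in statistical mechanics, and the vanishing of bridges resembles the loop series of \cite{cc}.

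\subsection{An expansion over bridgeless subgraphs}

A \emph{strand graph} is a finite multigraph whose edges are coloured horizontal (H) or vertical (V), the edges of each colour forming vertex-disjoint directed paths. These paths are the \emph{strands}. We allow \emph{trivial} strands with no edge, so each vertex lies on one strand of each colour. Thus $G_\pi$ is a strand graph with two strands. A strand graph is \emph{twin-free} if no two vertices have both strands in common. Paths, cycles, bridges and distances in a strand graph ignore directions.

A \emph{configuration} on a strand graph $K$ gives each vertex $v$ a non-empty finite set $D_v$ of points, and gives each strand a linear order on the points of its vertices. Two vertices may share a point only if they have both strands in common. Configurations are counted up to isomorphism. The \emph{excess} is the number of points minus the number of vertices. A \emph{copy} is a choice of $f(v)\in D_v$ such that $f(v)<f(w)$ for every edge $v\to w$, in the order of the strand of that edge. Copies are injective. Once a copy is fixed, we call the points outside it \emph{spare}.

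For subsets $S_v\subseteq D_v$ let $\chi(S)$ be $1$ if some copy has $f(v)\in S_v$ for all $v$, and $0$ otherwise. Regard $\chi$ as a multilinear polynomial in $0/1$ variables indexed by the pairs $(v,p)$ with $p\in D_v$. Write $\Top$ for the coefficient of the product of all the variables. The \emph{weight} of the configuration is
\[
\mu=\Top\chi=\sum_{S}(-1)^{\sum_v|D_v\setminus S_v|}\chi(S).
\]
If $\mu\ne0$ then every pair $(v,p)$ is used by some copy. Configurations of weight zero will be ignored.

Let $Z_\pi(t)=\sum\mu\,t^{\mathrm{excess}}$, summed over the configurations on $G_\pi$.

\begin{lemma}\label{transform}
If $\pi$ has length $k$ then
\[
n!-|\Av_n(\pi)|=\sum_{m=0}^{n-k}\binom{n}{k+m}\frac{n!}{(k+m)!}\,[t^m]Z_\pi .
\]
In particular $|\Av_k(\pi)|,\dots,|\Av_{k+m}(\pi)|$ and $Z_\pi\bmod t^{m+1}$ determine each other.
\end{lemma}

\begin{proof}
By M\"obius inversion, the indicator that $\sigma$ contains $\pi$ is the sum of $\mu$ over all tuples $(D_v)$ of non-empty sets of points of $\sigma$. A configuration with $j$ points is a permutation of length $j$ covered by such a tuple. That permutation has $\binom nj n!/j!$ occurrences in total among the permutations of length $n$.
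\end{proof}

An edge $v\to w$ is \emph{active} unless all of $D_v$ strictly precedes all of $D_w$. Both ends of an active edge have at least two points. Let $W_K$ be the sum of $\mu\,t^{\mathrm{excess}}$ over the configurations on $K$ in which every edge is active. From now on ``configuration on $K$'' means one of these. For a single vertex $W_K$ is
\[
z=\sum_{j\ge1}j!\,(-t)^{j-1}=1-2t+6t^2-\cdots .
\]
Put $w_K=W_K/z^{|V(K)|}$. Reversing a strand does not change it. A \emph{polymer} is a connected bridgeless subgraph with at least one edge. For a strand graph $G$ define
\[
\Xi_G=\sum_{\mathcal K}\prod_{K\in\mathcal K}w_K\in\mathbb Z[[t]],
\]
where $\mathcal K$ ranges over the sets of vertex-disjoint polymers of $G$.

\begin{theorem}\label{expansion}
If $\pi$ has length $k$ then $Z_\pi=z^k\,\Xi_{G_\pi}$.
\end{theorem}

\begin{proof}
As every pair $(v,p)$ is used, $\min D_v$ and $\max D_v$ increase strictly along a strand. So an inactive edge separates all the points of earlier vertices from all the points of later ones. Cutting the orders at the inactive edges is therefore a weight-preserving bijection from the terms of $Z_\pi$ with active set $A$ to the configurations on the spanning subgraph with edge set $A$. The inverse concatenates the orders. Since $W$ is multiplicative over components, it remains to show that $W_K=0$ if $K$ has a bridge $v\to w$.

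Let $D_v=\{p_1<\dots<p_s\}$. Let $\alpha_i$ indicate that the side of the bridge containing $v$ has a copy in $S$ with $f(v)\le p_i$, and put $\alpha_0=0$. Let $\beta_i$ indicate that the other side has a copy with $f(w)>p_i$. Then $\chi=\sum_i(\alpha_i-\alpha_{i-1})\beta_i$. The terms with $i<s$ do not involve $(v,p_s)$. The last term does not involve $(w,\min D_w)$, because the bridge is active. Hence $\mu=0$.
\end{proof}

\begin{lemma}\label{share}
Two vertices that share a point are joined by a horizontal path and by a vertical path, each no longer than the number of spare points on its strand. A configuration on a polymer $K$ with no shared points has excess at least $|V(K)|$.
\end{lemma}

\begin{proof}
On a strand with $e$ spare points, every copy sends the $i$th vertex to a point of rank between $i$ and $i+e$. For the second claim, every vertex has at least two points.
\end{proof}

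For example, if $G_\pi$ has no cycle of length at most $2m$ then $Z_\pi\equiv z^k\pmod{t^{m+1}}$. For $m=2$, Lemma~\ref{transform} then gives $(k^4+2k^3+k^2+4k+4)/2$ permutations of length $k+2$ containing $\pi$, in agreement with \cite{rw}.

\subsection{The weights of polymers}

Write $\Cat_\rho$ for the $\rho$th Catalan number.

\begin{lemma}\label{lead}
Let $K$ be a twin-free polymer. Let $o(K)$ be the number of ways to keep or reverse each strand so that $K$ becomes strongly connected, counting two choices for a trivial strand. Then
\[
w_K=-\tfrac12\,o(K)\Bigl(\prod\Cat_\rho\Bigr)t^{|V(K)|}+\text{higher terms},
\]
where the product has one factor for each strand and $\rho$ is its number of edges.
\end{lemma}

\begin{proof}
At excess $|V(K)|$ every vertex has two points. The possible orders on a strand with $\rho$ active edges correspond to the $\Cat_\rho$ irreducible Dyck paths of semilength $\rho+1$. Each edge $v\to w$ then forbids only the pair consisting of the later point of $v$ and the earlier point of $w$.

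Let $X$ be the set of copies and $X_p$ the set of those using $p$. The two points of a vertex give complementary non-empty sets, and
\[
\mu=\sum_Q(-1)^{|Q|}\Bigl[\,\bigcup_{p\in Q}X_p\ne X\Bigr],
\]
summed over sets $Q$ of points. If $X_p\subseteq X_q$ with $p\ne q$, the terms with $q\in Q$ cancel on toggling $p$. So we may keep just one point for each minimal set $X_p$.

Copies are closed under coordinatewise majority, so sets $X_p$ that meet pairwise have a common element. Taking complements, a family of minimal sets covers $X$ only if two of them are complementary. If some minimal set has a non-minimal complement, toggling it shows that $\mu=0$. Otherwise no $X_p$ strictly contains another. Each edge gives an inclusion, which must then be an equality. As $K$ is connected there are exactly two copies, and in that case $\mu=-1$.

It remains to count configurations with exactly two copies, one of them distinguished as $f$. Along each strand $f$ takes always the later point or always the earlier point. These choices and the orders on the strands determine the configuration. Keep the strands of the first kind and reverse the others. The sets of vertices on which a copy can agree with $f$ are then the sets that no edge leaves. So there are only two copies precisely when the orientation is strongly connected.
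\end{proof}

For a twin-free cycle $K$ the leading coefficient is $-A(K)$, where the \emph{amplitude} of a cycle or path is
\[
A(K)=\prod 2^{\rho-1}\Cat_\rho ,
\]
taken over its non-trivial strands.

Higher terms are controlled by cutting. Suppose that $v$ has degree two and two points. On each side of $v$, one of its points is \emph{loose}, meaning compatible with every point of the neighbour, and the other is \emph{tight}. If the same point were tight on both sides, the coefficient in $\chi$ of the two variables of $v$ would be minus the indicator of a copy through that point. This does not involve every variable, so $\mu$ would vanish. Hence each point is tight on one side.

Cut a polymer at one or more such vertices, lying along a path of vertices of degree two. This leaves a ring of \emph{pieces}, each with two ends. For a piece $P$, let $P_{ij}$ indicate that it has a copy in $S$ compatible with the tight ($0$) or loose ($1$) point at each end. Put $\Delta(P)=P_{01}P_{10}-P_{00}$. This indicates that $P_{01}=P_{10}=1$ and $P_{00}=0$, and it equals $1$ for a bare edge.

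\begin{lemma}\label{cut}
The weight of the configuration is $-\prod_P\Top\Delta(P)$.
\end{lemma}

\begin{proof}
Joining $P$ and $Q$ at a vertex with variables $x,y$ gives a piece $R$ with $R_{ij}=xP_{i0}Q_{1j}\vee yP_{i1}Q_{0j}$. We claim that $\Delta(R)=xy\,\Delta(P)\Delta(Q)$. If $xy=0$ then $R_{01}R_{10}=R_{00}$. Suppose $x=y=1$ and $\Delta(R)=1$. Then $R_{01}=R_{10}=1$ forces $P_{01}=Q_{10}=1$. Next $R_{00}=0$ forces $P_{00}=Q_{00}=0$, and hence $Q_{01}=P_{10}=1$. The converse is immediate.

Closing a single piece $R$ into a ring gives $\chi=xR_{01}\vee yR_{10}$, in which $xy$ has coefficient $-R_{01}R_{10}$. Finally $\Top R_{00}=0$, since a tight point excludes a point of its neighbour.
\end{proof}

\begin{lemma}\label{bound}
Let $K$ be a twin-free cycle of length $\ell$ whose strands have at most $\rho$ edges. Then $|[t^{\ell+i}]w_K|\le A(K)(\ell+i)^{O(i\rho)}$.
\end{lemma}

\begin{proof}
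At excess $\ell+i$, at most $i$ vertices have more than two points, and these vertices and their sizes can be chosen in $(\ell+i)^{O(i)}$ ways. Cutting at all the other vertices shows that $|\mu|\le2^{O(i)}$. The strands through the large vertices carry $O(i\rho)$ points, so can be arranged in $(\ell+i)^{O(i\rho)}$ ways. The remaining strands can be arranged in at most $A(K)$ ways. The coefficient of $t^j$ in $z^{-\ell}$ is at most $(\ell+j)^{O(j)}$ in absolute value.
\end{proof}

A path in a polymer whose inner vertices have degree two is a \emph{plain chain} if its colours are $\mathrm{V(HV)}^n$, and a \emph{filter} if they are $\mathrm{V(HHV)}^n$, where $n\ge2$. Its $n$ \emph{joints} are the vertices that follow the first edge of each period. A joint is \emph{thin} if it has two points and, in a filter, only two other points lie horizontally between them. Otherwise it is \emph{thick}. Let $\mathbb Z_{(3)}$ be the ring of rationals with denominator prime to $3$.

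\begin{lemma}\label{chain}
There are series $\lambda=t^2+\cdots$ and $\nu=4t^3+\cdots$ in $\mathbb Z_{(3)}[[t]]$ with the following properties. Let $K'$ be obtained from a polymer $K$ by inserting $j$ periods into a chain with $n$ joints.
\begin{enumerate}
\item[(a)] If the chain is a filter then $w_{K'}\equiv\nu^jw_K\pmod{3^{n-1}}$.
\item[(b)] Suppose the chain is plain, and every configuration on $K$ or $K'$ with $x$ thick joints has excess at least $h+\min(x,n-1)$. Then $w_{K'}\equiv\lambda^jw_K\pmod{t^{h+n-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inner vertices of a chain share no points. Each thick joint forces some vertex of its horizontal strand to have a third point.

In a filter each thick joint also contributes a factor of $3$. If it has three or more points, permute their order on its trivial vertical strand. If not, permute the horizontal order of the three or more points between its own two. Neither operation changes the copies. Each permuted point is identified by its rank in its other order, which is untouched, so the product of these symmetric groups acts freely. Put $\xi=t$ for a plain chain and $\xi=3t$ for a filter.

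Cut at the thin joints. The pieces can be chosen independently, and they determine the configuration except for four choices at each thin joint of a filter. These are the vertical order of its two points and the horizontal order of the two points between them.

Let $F_i$ be the sum of $\Top\Delta(P)\,t^{\mathrm{excess}}$ over the pieces lying between successive thin joints $i$ periods apart. Multiply it by $t$ for a plain chain, or $4t$ for a filter, to account for one end. Then $F_1$ begins $t^2$ or $4t^3$, and $F_i/F_1^i$ is divisible by $\xi^{i-1}$. The corresponding sum over all stretches of $m$ periods with thin ends satisfies $G_0=1$ and $G_m=\sum_iF_iG_{m-i}$. The ratios $\tau_m=G_m/(F_1G_{m-1})$ therefore satisfy
\[
\tau_m=\sum_{i=1}^m\frac{F_i/F_1^i}{\tau_{m-1}\cdots\tau_{m-i+1}} .
\]
Comparing terms, induction gives $\tau_1=1$ and $\tau_{m+1}\equiv\tau_m\pmod{\xi^m}$. So the ratios have a limit $\tau$, and $G_{m+j}=(F_1\tau)^jG_m(1+O(\xi^m))$. Define $\lambda=F_1\tau/z^2$ and $\nu=F_1\tau/z^3$ in the respective cases.

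Consider the configurations with $a$ thick joints before the first thin one and $b$ after the last, where $m=n-1-a-b\ge0$. They contribute $O_{a,b}G_m$ to $W_K$ and $O_{a,b}G_{m+j}$ to $W_{K'}$, with the same series $O_{a,b}$. The first contribution is divisible by $3^{a+b}$ in case (a) and by $t^{h+a+b}$ in case (b). So these terms satisfy the stated congruences. Every other configuration has at least $n$ thick joints, and these terms vanish to the stated modulus.
\end{proof}

\subsection{Insulators}

A permutation has only two strands. We imitate more by placing obstacles along them that are expensive to cross.

Take the wedge of length $h$ whose values, from bottom to top, lie in positions $\dots,5,3,1,2,4,6,\dots$. Its first point is its \emph{apex}. Inflate $2413$ by four rotations of this wedge so that the apexes become the leftmost, highest, lowest and rightmost points. Edges within a wedge advance at most two steps from the apex, and only the last two points have edges to other wedges. So a path between two apexes visits at least $h/2$ points.

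An \emph{insulator of strength} $\sigma$ is obtained by taking $h=12(\sigma+12)$ and inflating each point by a \emph{block}. The blocks used in a pattern are distinct simple permutations of a common length, at least $5$. Simple permutations have asymptotic density $e^{-2}$ \cite{aak}, so $N$ blocks of length $O(\log N)$ can be listed in time polynomial in $N$.

Fix an integer $\Lambda$. Our patterns begin as sums
\[
\alpha\oplus I_0\oplus I_1\oplus\dots\oplus I_q\oplus\beta ,
\]
where the $I_i$ are insulators and $I_0,I_1,I_q$ have strength $\Lambda$. We call $\alpha$ the \emph{core}. Each gap between consecutive insulators is a \emph{slot}, declared horizontal or vertical. We then add two kinds of points, at most three to a slot.
\begin{itemize}
\item A \emph{link} has its position in a horizontal slot and its value in a vertical slot. No two links use the same pair of slots.
\item A \emph{station} has its position between two points of the core and its value in a vertical slot beyond $I_1$.
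\end{itemize}
Call the resulting pattern $\pi$. A polymer \emph{crosses} an insulator if it contains an edge leaving it. Having no bridge, it then contains a path between two extreme points of the insulator, so meets at least $6(\sigma+12)$ of its blocks.

\begin{lemma}\label{cost}
Take a configuration of excess $e<\Lambda$ on a polymer $K$ of $G_\pi$. Let $\ell$ be the number of links in $K$. Let $e_0$ be the number of spare points belonging to the core and the stations, and let $e_1$ be the sum of $|D_v|-2$ over the links of $K$ that share no point. Then
\[
e\ge\ell+e_0+e_1+\sum_{I\text{ crossed}}\sigma(I).
\]
\end{lemma}

\begin{proof}
Give every other vertex one point and concatenate the orders, so that all points lie in one permutation. Fix a copy $f$.

By Lemma~\ref{share}, vertices that share a point differ by less than $\Lambda$ in both position and value. Because of $I_0$, $I_1$ and $I_q$, a link or block vertex can therefore share only with links and block vertices. If a link shares a point, one of the two paths in Lemma~\ref{share} leaves one of its slots, so $K$ crosses an adjacent insulator. Thus if $x$ insulators are crossed, at most $6x$ links share points. The other links own at least $\ell-6x+e_1$ spare points.

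Let $Y$ be the set of points that belong to block vertices but are not $f$-images of block vertices. All but at most $6x$ of them are spare, so
\[
e\ge e_0+(\ell-6x+e_1)+(|Y|-6x).
\]
It suffices to show that $K$ meets at most $6|Y|$ blocks.

List the block vertices from left to right. For a block vertex $v$ of $K$, choose a copy $g$ with $g(v)\ne f(v)$. Let $J$ be the maximal interval of the list that contains $v$ and on which $g$ and $f$ differ everywhere. Then $g(J)$ lies in the open horizontal interval between the $f$-images of the neighbours of $J$ in the list, so $g(J)\subseteq f(J)\cup Y$. Let $y_J=|g(J)\cap Y|$. We have $y_J\ge1$, as otherwise $g=f$ on $J$.

Wedges contain no simple permutation of length more than $2$. So a block occurs as a pattern of $I_0\oplus\dots\oplus I_q$ only in its own place. Hence $g$ sends some vertex of each block contained in $J$ into $Y$, and $J$ meets at most $y_J+2\le3y_J$ blocks. Choose a minimal subfamily of the open intervals with the same union. The corresponding sets $J$ cover the block vertices of $K$, and each point of $Y$ lies in at most two of the intervals. The claim follows.
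\end{proof}

\begin{corollary}\label{realize}
Let $\Gamma$ be a twin-free strand graph whose strands have at most three vertices. In time polynomial in $|V(\Gamma)|$ and $\Lambda$ we can construct a pattern $\pi$, of length at least $\Lambda$, with
\[
Z_\pi\equiv z^{|\pi|}\,U\,\Xi_\Gamma\pmod{t^\Lambda}.
\]
Here $U$ has constant term $1$ and depends only on the insulators, which can be chosen the same for all $\Gamma$ with a given number of vertices.
\end{corollary}

\begin{proof}
Let $\alpha$ and $\beta$ be empty and give every insulator strength $\Lambda$. Provide $|V(\Gamma)|$ slots of each kind. Make the vertices of $\Gamma$ links, with each strand in its own slot. By Lemma~\ref{cost}, only polymers lying in $\Gamma$ or in a single insulator matter modulo $t^\Lambda$. Apply Theorem~\ref{expansion}.
\end{proof}

\section{Crossings}

\begin{theorem}\label{cross}
Let $<_1,\dots,<_m$ be linear orders on $\{1,\dots,q\}$. There are patterns $\pi_1,\dots,\pi_q$ of a common length and an integer $N$ such that $|\Av_n(\pi_i)|$ is independent of $i$ for $n\le N$, while
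\[
|\Av_{N+j}(\pi_i)|<|\Av_{N+j}(\pi_{i'})|\qquad\text{whenever } i<_ji'.
\]
\end{theorem}

\begin{proof}
Let $L$ be large. Implied constants may depend on $m$ and $q$. Let $r_{ij}$ be the rank of $i$ under $<_j$. Choose an integer $s_{ij}\equiv L+j\pmod2$ within $1$ of $(qj+r_{ij})\sqrt L$. Let $C_{ij}$ be a cycle of length $L+j$ made of $s_{ij}$ periods HHV followed by periods HV. Its amplitude is $4^{s_{ij}}$.

Apply Corollary~\ref{realize} to the disjoint union of $C_{i1},\dots,C_{im}$ with $\Lambda=L+m+1$, using the same insulators for all $i$. We obtain patterns of a common length $k=L^{O(1)}$ with
\[
Z_{\pi_i}\equiv z^kU\Bigl(1+\sum_jw_{C_{ij}}\Bigr)\pmod{t^\Lambda}.
\]
Put $N=k+L$. The counts agree for $n\le N$ by Lemma~\ref{transform}.

At most $(k+j)^{2j}$ permutations of length $k+j$ contain a given pattern of length $k$. So, by the same lemma, the first $m$ coefficients of $z^kU$ are at most $L^{O(1)}$ in absolute value. Lemmas~\ref{transform}, \ref{lead} and \ref{bound} now give
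\[
|\Av_{N+j}(\pi_i)|=c_j+4^{s_{ij}}+O\Bigl(L^{O(1)}\sum_{j'<j}4^{s_{ij'}}\Bigr),
\]
with $c_j$ independent of $i$. Any two exponents differ by at least $\sqrt L-2$, and they increase with $j$. So for large $L$ the counts are ordered as the $s_{ij}$ are.
\end{proof}

\section{Hardness}

\begin{theorem}\label{hard}
Computing $|\Av_n(\pi)|$ from $\pi$ and $n$ is \#P-hard under polynomial-time Turing reductions, even when $n<2|\pi|$.
\end{theorem}

Let $H$ be a connected, loopless, bridgeless multigraph with $m\ge1$ edges, and let $\operatorname{so}(H)$ be its number of strongly connected orientations. This is the value of the Tutte polynomial at $(0,2)$ \cite{lv}, and Jaeger, Vertigan and Welsh \cite{jvw} proved that computing it is \#P-hard. We reduce from this problem by interpolation.

\subsection{The structure of the graphs}

Put $n_0=m+2$. For $j\ge0$, a \emph{cable} is a path with colours $\mathrm{V(HHV)}^{n_0+j}$, and a \emph{junction} is a horizontal strand with three vertices. Replace each vertex of $H$ by a ring of junctions, one for each incident edge, with a cable from the last vertex of each junction to the first vertex of the next. For each edge of $H$, join the middle vertices of its two junctions by a cable. This gives a twin-free polymer $\Gamma_j$ with $c=3m$ cables.

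In a strongly connected orientation of $\Gamma_j$, every cable and every ring is oriented consistently, because of the vertices of degree two. Each ring may go either way. The remaining cables must form a strongly connected orientation of $H$, and any such orientation will do. Since $\Cat_0=\Cat_1=1$ and $\Cat_2=2$, Lemma~\ref{lead} gives
\begin{equation}\label{so}
w_{\Gamma_0}=-2^{\kappa}\operatorname{so}(H)\,t^{|V(\Gamma_0)|}+\cdots ,
\end{equation}
where $\kappa+1$ is the total number of rings, trivial strands and strands with two edges.

\subsection{Extracting the orientations}

We can now prove Theorem~\ref{hard}. Suppose we have an oracle for $|\Av_n(\pi)|$ with $n<2|\pi|$. By Lemma~\ref{transform} and Corollary~\ref{realize}, we can compute $\Xi_\Gamma\bmod t^\Lambda$ in polynomial time for any $\Gamma$ as in that corollary. The factor $U$ is obtained from the same insulators with no links. We work in $\mathbb Z_{(3)}[[t]]$ modulo $3^{n_0-1}$.

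First we find $\nu$. Let $C$ and $C'$ be the cycles with $n_0+1$ and $n_0+2$ periods HHV. Then $w_{C'}\equiv\nu w_C$ by Lemma~\ref{chain}(a), and $w_C=\Xi_C-1$ is a power of $t$ times a unit. So $\nu$ can be computed to any polynomial number of terms.

A bridgeless subgraph of $\Gamma_j$ contains all or none of the edges of each cable. Let $B_e$ be the contribution to $\Xi_{\Gamma_0}$ of the subgraphs with $e$ cables. The only one with $c$ cables is the whole graph, so $B_c=w_{\Gamma_0}$. Applying Lemma~\ref{chain}(a) to one cable at a time gives
\[
\Xi_{\Gamma_j}\equiv\sum_{e=0}^c\nu^{je}B_e .
\]
Write $\prod_{e<c}(X-\nu^e)=\sum_jp_jX^j$. Then
\[
\sum_{j=0}^cp_j\,\Xi_{\Gamma_j}\equiv w_{\Gamma_0}\prod_{e<c}(\nu^c-\nu^e).
\]
We can compute the left side. By \eqref{so}, the coefficient of $t^{|V(\Gamma_0)|+3\binom c2}$ on the right is $\operatorname{so}(H)$ times a known sign and a known power of $2$. This determines $\operatorname{so}(H)$ modulo $3^{m+1}$. As $0\le\operatorname{so}(H)\le2^m$, it determines $\operatorname{so}(H)$. \qed

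\section{Wilf classes}

\begin{theorem}\label{wilf}
Fix $r\ge1$. For all sufficiently large $k$, the bases consisting of $r$ patterns of length $k$ fall into at least $(k!)^r\exp(-k^{0.99})$ Wilf classes.
\end{theorem}

The trivial upper bound is $(k!)^r$. To prove the theorem we place stations in a typical core, and show that a table of short paths between them almost determines the core. A network of links then converts the table into power series. Adjustable delays move these series to places in $Z_\pi$ where little else is happening.

Logarithms are to base $2$, and $\widetilde O$ hides powers of $\log k$ and constants depending on $r$. Put
\[
R=\Bigl\lfloor\frac{\log k}{100}\Bigr\rfloor,\quad d=4R+2,\quad g=14R,\quad M=\lceil k^{0.17}\rceil,\quad n=k-\lceil k^{0.985}\rceil .
\]
Note that $\widetilde O(k/3^R)=o(k^{0.985})$.

\subsection{The cores}

\begin{lemma}\label{stations}
For at least half of the permutations $\alpha$ of length $n$, horizontal edges of $G_\alpha$ can be subdivided by $m=\widetilde O(k/3^R)$ stations so that the resulting graph $C$ has these properties.
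\begin{enumerate}
\item[(a)] There is no cycle of length less than $g$.
\item[(b)] From every vertex, along each of its edges, some path of length at most $R$ leads to a station.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a cycle of length $\ell<g$ with $h$ maximal segments of each colour. It is specified by its sequence of steps, one position for each horizontal segment and one value for each vertical segment. These data prescribe $2h$ points of $\alpha$. So the expected number of such cycles, over all $h$, is at most $4^\ell\max_hn^{2h}(2/n)^{2h}\le8^\ell$. Hence at least half of the $\alpha$ have at most $8^g$ short cycles.

Call an edge, with a chosen direction, \emph{bad} if it starts within distance $R$ of a short cycle or of an extreme point of $\alpha$. There are $O(g8^g3^R)=\widetilde O(k^{0.44})$ bad edges. From any other directed edge, the non-backtracking walks of length $R-1$ form a ternary tree with at least $3^{R-3}$ horizontal edges. A random choice shows that some set of $\widetilde O(k/3^R)$ horizontal edges meets all these trees. For each bad edge, add to the set a horizontal edge equal to it or following it.

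Put one station on each edge of the set, and $g$ stations on one horizontal edge of each short cycle. Then (a) holds. Property (b) holds at the points of $\alpha$ with $R-1$ in place of $R$, and so it holds at the stations too.
\end{proof}

Fix such a $C$ for each of these $\alpha$, and number its stations from left to right. The \emph{table} of $\alpha$ lists the pairs of stations $a,b$ at distance at most $4R$, with their distance and the amplitude $A(a,b)$ of the unique shortest path between them.

\begin{lemma}\label{table}
Only $O(1)$ cores have any given table.
\end{lemma}

\begin{proof}
For stations with $\dist(a,b)\le2R$, let $(a,b,i)$ name the $i$th vertex on the shortest path from $a$ to $b$. By Lemma~\ref{stations}, every vertex and edge of $C$ lies on such a path. If $(a,b,i)$ and $(a',b',i')$ name the same vertex, the four stations are pairwise within distance $4R$. Whenever four stations are this close, the shortest paths between them lie in a ball of radius $6R$, which is a tree. A tree spanned by four marked vertices is determined by their distances. So the table decides which names agree, and determines $C$ as an uncoloured graph.

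Let $v$ have degree four, and choose stations $b_1,\dots,b_4$ within distance $R$ along its four edges. The function $2^{\rho-1}\Cat_\rho$ is strictly supermultiplicative. So among the three ways of pairing the edges at $v$, the pairing by colour is the one that maximizes $A(b_i,b_j)A(b_{i'},b_{j'})$. The two edges at a station have the same colour, and at most four other vertices have degree less than four. Thus there are only $O(1)$ possibilities for the two directed strands, and these determine $\alpha$.
\end{proof}

Label the stations with at most $2\cdot3^{8R}$ labels so that stations within distance $8R$ get different labels. By the pigeonhole principle there is a set $\Omega_0$ of cores with the same $m$ and the same labelling, and with
\begin{equation}\label{omega}
\log|\Omega_0|\ge\log k!-O(k^{0.985}\log k).
\end{equation}
For each label take the set of stations with that label and, for each binary digit, the subset whose numbers have that digit equal to $1$. Call the non-empty sets so obtained $S_1,\dots,S_E$. Then $E=\widetilde O(k^{0.127})$ and $\sum|S_j|=\widetilde O(m)$.

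Each station $b$ is within distance $4R$ of at most one member of $S_j$. Suppose we know, for all $j$ and $b$, whether there is such a member and, if so, its distance and amplitude from $b$. The digits then identify these members, and so we know the table.

\subsection{The structure of the patterns}

We construct one directed network for all the cores in $\Omega_0$. It is \emph{graded}: each edge goes from one level to the next.

Begin with a vertex $s$, an edge from $s$ to each $j\le E$, and an edge from $j$ to each station in $S_j$. Put $B=\lceil\log^4k\rceil$. We lead the stations to a single vertex $s'$ so that there are exactly $2^{B(b-1)}$ directed paths from station $b$ to $s'$. At step $i=0,1,\dots$, each group of $2^i$ consecutive stations has been led to one vertex. Pair off the groups in order. Join each pair to a new vertex by two paths of length $B2^i$, doubling every edge of the path from the second group. An unpaired last group gets a single undoubled path. This uses $\widetilde O(m)$ edges.

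Next replace each vertex by a binary tree gathering its incoming edges, then a path with two edges, then a binary tree distributing its outgoing edges. All leaves have depth $\lceil\log k\rceil$, and the midpoint of the path inherits the name of the vertex. We omit everything before $s$ and after $s'$. Subdivide every edge into a \emph{cable} of $d$ edges. The $E$ cables arising from the original edges out of $s$ are \emph{feeders}, and these are given $2M+6$ edges instead. The cables fall into \emph{layers}, those in one layer spanning the same levels.

Close the network with a vertex $*$ and edges $s'\to*\to s$. Every directed cycle now has the same even length $L=\widetilde O(k/3^R)$. Put $\Lambda=L+M$.

Finally attach a \emph{delay line}, an incoming directed path with $2M$ edges, at $*$ and at the second vertex of each feeder. To set a delay to $\theta<M$, redirect the other incoming edge of that vertex to the vertex $2\theta$ steps back along the line. Write $\varphi$ for the delay at $*$ and $\theta=(\theta_1,\dots,\theta_E)$ for the delays on the feeders.

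The network is bipartite, with $s$, $s'$ and the stations on the same side. Make the vertices on that side vertical slots, the other vertices horizontal slots, and the edges links. In a slot with three links, put in the middle the link that is the only incoming or the only outgoing one. In the slot of a station, put the station between the two links. Away from the stations, a directed path thus becomes a path of $G_\pi$ with alternating colours.

Arrange the slots from $s$ to $s'$ by level, giving a delay line the level of the vertex it is attached to. Follow these by $*$ and its delay line. Call a slot \emph{heavy} if it is no later in level than the ends of the feeders, or if it is $s'$ or beyond. The insulators have these strengths:
\begin{itemize}
\item $\Lambda$ for the last insulator and those next to $s$ or $s'$;
\item $M+1$ for the others next to a heavy slot;
\item $d+1$ for the rest.
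\end{itemize}
The stations, links and insulators use $\widetilde O(m+EM^2+\Lambda)=o(k^{0.985})$ points. Take $\beta$ increasing, of whatever length makes the total $k$. This defines a pattern $\pi=\pi(\alpha,\theta,\varphi)$ for each $\alpha\in\Omega_0$.

\subsection{The enumeration of the patterns}

\begin{proposition}\label{signal}
There are series $U_\varphi$, $N_\theta(\alpha)$ and $T_j(\alpha)$, depending only on the indicated arguments, such that $U_\varphi$ has constant term $1$ and
\[
\Xi_{G_\pi}\equiv U_\varphi N_\theta(\alpha)+t^L\lambda^\varphi\sum_{j=1}^E\lambda^{\theta_j}T_j(\alpha)\pmod{t^\Lambda}.
\]
The series $T_j(\alpha)\bmod t^d$ determine the table of $\alpha$.
\end{proposition}

\begin{proof}
By Lemma~\ref{cost} we may discard the polymers that cross an insulator of strength $\Lambda$. Consider the links at $*$ and on its delay line, together with the insulators between those slots. This \emph{closing part} is then joined to the rest by just two edges, one in slot $s$ and one in slot $s'$. A polymer contains both or neither, and we call it \emph{winding} if it contains both. The sets with no winding polymer contribute a product $U_\varphi N_\theta(\alpha)$. Every other set has exactly one.

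A winding polymer $K$ contains at least two links of the closing part, and a path from slot $s$ to slot $s'$ outside it. Regard the core as lying on the level of the stations. To pass from one level to the next, the path must use a link or cross the one insulator between those levels. Set aside one such link or insulator for each pair of consecutive levels, and two links of the closing part. Let $\ell'$ be the number of links of $K$ left over. For a configuration of excess $e<\Lambda$, Lemma~\ref{cost} gives
\begin{equation}\label{wind}
e\ge L+\ell'+e_0+e_1+\sum_{I\text{ crossed}}(\sigma(I)-1).
\end{equation}

Hence $K$ crosses no insulator next to a heavy slot. Being bridgeless, it contains all or none of the edges within each feeder, and by \eqref{wind} it contains only one feeder, say the $j$th. So its edges in heavy slots follow the directed path from $s'$ through $*$ and $s$ to the end of that feeder. This path includes a plain chain with $M+1$ joints.

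Raising the delays from zero puts these polymers in bijection with the corresponding polymers for $(\theta,\varphi)$. Up to reversing strands, it inserts $\theta_j+\varphi$ periods into the chain. The joints are links that share no points, so \eqref{wind} supplies the hypothesis of Lemma~\ref{chain}(b) with $h=L$. Thus $w_K$ is multiplied by $\lambda^{\theta_j+\varphi}$ modulo $t^\Lambda$.

The polymers accompanying $K$ have excess less than $M$. By Lemma~\ref{cost} they contain no feeder and cross no insulator next to a heavy slot. So they have no edges in heavy slots, and the delays do not affect them. Define $t^LT_j(\alpha)$ to be the contribution, at zero delays, of the sets with a winding polymer of the kind just described through feeder $j$. The congruence follows.

Now take zero delays and total excess less than $L+d$. By \eqref{wind}, $K$ crosses no insulator and contains exactly one cable in each layer. So it consists of the closing links, a directed path from $s$ to a station $a\in S_j$, a directed path from a station $b$ to $s'$, and a subgraph of $C$. No vertices of this subgraph share a point, since Lemma~\ref{share} would give a cycle of length at most $2e_0<g$. It therefore has at most $e_0<d$ vertices and is a forest. As $K$ is connected and bridgeless, it is the path from $a$ to $b$, of length at most $4R$. Thus $K$ is a twin-free cycle.

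Given $j$ and $b$ there is at most one such $a$. If there is one, there are $2^{B(b-1)}$ such cycles, all with the same colours. Write their common weight as $t^Ly_{j,b}$, and put $y_{j,b}=0$ if there is none. For $a\ne b$, Lemma~\ref{lead} gives
\[
y_{j,b}=-A(a,b)\,t^{\dist(a,b)+1}+\cdots ,
\]
and for $a=b$ the leading term is $-4t$.

The accompanying polymers have excess less than $d$. They cannot cross an insulator or contain a cable, and by Lemma~\ref{share} they cannot lie in $C$. So they lie within insulators or within $\beta$, and contribute a factor $V$ that has constant term $1$ and is independent of $\alpha$. Hence
\[
T_j(\alpha)\equiv V\sum_b2^{B(b-1)}y_{j,b}\pmod{t^d}.
\]
By Lemma~\ref{bound}, the first $d$ coefficients of $y_{j,b}$ are integers of absolute value at most $k^{O(d^2)}<2^{B-1}$. They can therefore be read off as signed digits in base $2^B$. This gives the distances and amplitudes that determine the table.
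\end{proof}

\subsection{Completing the count}

We cannot calculate $N_\theta(\alpha)$, or the later coefficients of $T_j(\alpha)$. But all these series together carry a limited amount of information, so most of their coefficients are nearly predictable from earlier ones. The next lemma exploits this. We write $\mathbf H$ for Shannon entropy.

\begin{lemma}\label{entropy}
Let $F_0,T_1,\dots,T_q$ be power series over $\mathbb Q$ depending on a uniformly random element of a finite set $\Omega$. Let $\delta$ and $u$ be positive integers, and for $i\ge0$ let $\kappa_i$ be a fixed series whose lowest term has degree $i\delta$. There are $i_1<\dots<i_q<q(u+1)$ such that $F=F_0+\sum_j\kappa_{i_j}T_j$ satisfies
\[
\mathbf H\bigl(T_1,\dots,T_q\bmod t^\delta\ \big|\ F\bmod t^{q(u+1)\delta}\bigr)\le\frac{\log|\Omega|}{u}.
\]
\end{lemma}

\begin{proof}
Call the coefficients in degrees $i\delta,\dots,(i+1)\delta-1$ the $i$th \emph{window}, and put $\eta=\log|\Omega|/(qu)$. Start with $F_0$ and examine the windows in turn until every $T_j$ has been used. If window $i$ of the current sum has entropy at most $\eta$ given the earlier windows, add $\kappa_iT_j$ for the next unused $j$. Otherwise pass on.

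Later additions never alter a window already examined. The final sum has entropy at most $\log|\Omega|$, so by the chain rule we pass fewer than $qu$ times. Hence $i_q<q(u+1)$. The series $T_j\bmod t^\delta$ is determined by window $i_j$ of $F$ together with the contents of that window before the addition. Given the earlier windows of $F$, those contents have entropy at most $\eta$. Summing over $j$ gives the bound.
\end{proof}

We can now prove Theorem~\ref{wilf}. Put $x=\Lambda+k-n=O(k^{0.985})$, and call two cores \emph{close} if they contain a common pattern of length $n-x$. A core is close to at most $k^{3x}$ cores, which by \eqref{omega} is $o(|\Omega_0|)$. So the set $\Omega$ of $r$-tuples from $\Omega_0$ with no two entries close has size at least $|\Omega_0|^r/2$.

Choose $(\alpha_1,\dots,\alpha_r)\in\Omega$ uniformly at random, and put $\pi_i=\pi(\alpha_i,\theta_i,\varphi)$, with delays $\theta_i=(\theta_{ij})$ and $\varphi$ still to be fixed. No permutation of length less than $k+\Lambda$ contains two of the $\pi_i$, since otherwise their cores would be close. By Lemma~\ref{transform} and Theorem~\ref{expansion}, the counting sequence of $\Av(\pi_1,\dots,\pi_r)$ therefore determines $\sum_i\Xi_{G_{\pi_i}}\bmod t^\Lambda$.

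We apply Lemma~\ref{entropy} twice, with $u=3^R$. First take the $rE$ series $T_j(\alpha_i)$, with $F_0=0$, $\delta=d$ and $\kappa_h=\lambda^{hd/2}$. This fixes the delays $\theta_{ij}$. Put
\[
Y=\sum_{i,j}\lambda^{\theta_{ij}}T_j(\alpha_i),\qquad\delta'=rE(u+1)d .
\]
By Proposition~\ref{signal} and Lemma~\ref{table}, the tuple of cores has entropy at most $\log|\Omega|/u+O(1)$ given $Y\bmod t^{\delta'}$.

Next take the single series $Y$, with $\delta=\delta'$ and $\kappa_h=\lambda^{h\delta'/2}/U_{h\delta'/2}$ for $h\le u$. Let $F_0$ be the part of $t^{-L}\sum_iN_{\theta_i}(\alpha_i)$ in non-negative degrees. This fixes $\varphi$. Since $(u+1)\delta'=\widetilde O(k^{0.16})<M$, all the delays are admissible. By Proposition~\ref{signal}, the counting sequence determines the resulting series $F$ modulo $t^M$.

Given the counting sequence, then, the tuple of cores has entropy at most $2\log|\Omega|/u+O(1)=o(k^{0.985})$. By \eqref{omega}, the counting sequence itself has entropy at least
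\[
r\log k!-O(k^{0.985}\log k).
\]
For large $k$ it therefore takes at least $(k!)^r\exp(-k^{0.99})$ values. \qed

\end{document}
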